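\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

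\title[Quotients of harmonic functions on Cantor sets]{Quotients of harmonic functions vanishing on planar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Volberg conjectured that two positive harmonic functions which vanish on a planar Cantor set, and whose quotient is real analytic on that set, must be proportional. We disprove this conjecture and its variants, by means of two Green functions of an Ahlfors regular set. We also prove that the conjecture can fail only along smooth curves: if the quotient is merely Lipschitz on the set, then either the functions are proportional or the set lies on a $C^{1,\eta}$ curve near almost every point with respect to harmonic measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ be positive harmonic functions in a domain $\Omega$, both vanishing on an open piece of $\partial\Omega$. Under mild geometric assumptions, the boundary Harnack principle asserts that $u/v$ extends to that piece as a H\"older continuous function (see \cite{JK}, \cite{Ai}). When the boundary is smooth, so is the quotient \cite{DS}. In the converse direction, one may ask what a very regular quotient says about the boundary. For simply connected planar domains, Vardakis and Volberg \cite{VV} deduced from Sakai's theorem \cite{Sa} that if $u/v$ agrees on the boundary with the modulus of a non-constant holomorphic function, then either $u$ and $v$ are proportional or the boundary is real analytic away from isolated points. Their method does not reach infinitely connected domains, and they raised the question for Cantor sets.

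This paper answers that question. Cantor sets are the case which arises in the study of harmonic measure in complex dynamics (see \cite{Ca}, \cite{MV}, \cite{Vo}).

We begin with some definitions. We write $B(x,r)$ for an open disc in $\C$. Given $M\geq2$, a compact set $J\subset\C$ with more than one point will be called an \emph{$M$-Cantor set} if, for every $x\in J$,
\begin{itemize}
\item[(a)] $J$ meets $B(x,r)\setminus B(x,r/M)$ whenever $0<r\leq\diam J$;
\item[(b)] for every $r>0$ there is a smooth Jordan curve $\Gamma(x,r)\subset B(x,Mr)$ whose interior $U(x,r)$ contains $B(x,r)$, and such that $\dist(\Gamma(x,r),J)\geq r/M$.
\end{itemize}
In the usual terminology, $J$ is uniformly perfect and uniformly disconnected. No self-similarity is assumed, and the dimension of $J$ may be any number in $(0,2)$. We put $d(z)=\dist(z,J)$. A \emph{portion} of $J$ is a non-empty intersection of $J$ with an open disc.

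Let $D$ be an open disc which meets $J$. We consider continuous functions $u,v:D\to\R$ such that
\begin{equation}\label{setting}
\Delta u=\Delta v=0\ \text{ in }D\setminus J,\qquad u=v=0\ \text{ on }J\cap D,\qquad v>0\ \text{ in }D\setminus J.
\end{equation}
We say that $u/v$ has \emph{boundary values} $R$ if $u(z)/v(z)\to R(x)$ as $z\to x$, for every $x\in J\cap D$.

In \cite{Vo}, Volberg stated four conjectures for one-sided NTA domains with the capacity density condition, and for positive $u,v$. Conjecture 1.3 there says that if $R$ is the restriction of a real analytic function, then either $u=\lambda v$ or the boundary is real analytic outside a set of codimension two. Conjecture 1.4 is the planar case with $R=|F|$, for a non-constant holomorphic function $F$. Conjecture 1.5 assumes in addition that the boundary is a regular Cantor set, and predicts that $u=\lambda v$. Conjecture 1.7 predicts the same conclusion when the Green function satisfies
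\begin{equation}\label{green}
G(z)\approx d(z)^\delta\qquad\text{near the boundary,}
\end{equation}
with $0<\delta<1$.

Volberg proved this for Cantor subsets of a line which satisfy \eqref{green}, with $u$ and $v$ symmetric about the line \cite[Theorem 3.1]{Vo}. Some proviso of this kind is needed. Indeed, if $J\subset\partial B(p,\rho)$, the Green functions with poles at $p$ and $\infty$ differ by $\log(|z-p|/\rho)$, and their quotient equals $1$ on $J$. So the substance of the conjectures is that $R$ should be locally constant on $J$. David, Jeznach and Julia \cite{DJJ} showed that Cantor sets satisfying \eqref{green} do exist, and further examples were found recently by Cai, Jeznach and Tolsa \cite{CJT1}, \cite{CJT2}. The question about quotients is explicitly left open in \cite{DJJ}. As far as we know, it had not been decided for any class of Cantor sets beyond subsets of analytic curves.

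The results are organized as follows. Section \ref{sec-loc} contains a localization theorem. If $R$ is H\"older continuous with exponent close to $1$, then $u-R(x)v$ is differentiable at each $x\in J\cap D$. Where its gradient is non-zero, $J$ lies on a smooth curve. At almost every other point, the H\"older estimate for $R$ spreads from $J$ to the complement.

In Section \ref{sec-growth} we prove that the second possibility almost never occurs. There is $\alpha_0=\alpha_0(M)<1$ such that, unless $u$ is a multiple of $v$,
\begin{equation}\label{intro1}
\limsup_{r\to0}\ r^{-\alpha_0}\osc_{B(x,r)\setminus J}\frac uv=\infty
\end{equation}
at almost every $x\in J\cap D$ with respect to harmonic measure (Theorem \ref{teogrowth}). Thus the exponent in the boundary Harnack principle on an $M$-Cantor set stays away from $1$, for every pair of non-proportional functions.

In Section \ref{sec-rigid} we deduce our first main result, Theorem \ref{teorigid}. \emph{If $u/v$ has boundary values in $C^{\alpha}$ with $\alpha\geq\alpha_0$, then either $u=\lambda v$, or $J\cap D$ is locally contained in $C^{1,\eta}$ curves outside a closed set of zero harmonic measure.} In particular, the conclusion predicted by Volberg holds for every $M$-Cantor set with no portion on a $C^1$ curve. For this, \eqref{green} is not needed, and Lipschitz continuity of $R$ can replace analyticity.

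The last section contains our second main result, Theorem \ref{teoex}, which shows that the exceptional case does occur. \emph{For every small $\delta>0$ there are an Ahlfors $\delta$-regular Cantor set $J$ satisfying \eqref{green}, a point $p\notin J$ and constants $c,\ve>0$ such that}
\begin{equation}\label{intro2}
\lim_{z\to x}\frac{G(z,p)}{G(z,\infty)}=c\,|e^{\ve x}|\qquad\text{for all }x\in J.
\end{equation}
The right hand side is injective on $J$, and no portion of $J$ lies on a real analytic arc. Hence all four conjectures are false, also in the weaker reading above.

One ingredient comes from the theory of removable singularities, and appears in the work of Mateu, Prat and Tolsa \cite{MPT} on the heat equation. It is localization, which goes back to Vitushkin \cite{Vi}: the potential of $\vphi\nu$ is $\vphi$ times the potential of $\nu$, up to more regular terms. In \cite{MPT}, $\vphi$ is a cut-off function. Here it is the boundary quotient $R$, and this gain of regularity drives both the positive theorem and the counterexample. For analytic $R$, and under \eqref{green}, the gain was already observed by Volberg \cite{Vo}. The argument of Section \ref{sec-growth} resembles the proof in \cite{MPT} that a Cantor set is removable: near a Lebesgue point, every generation adds a fixed amount, always of the same sign, to a quantity that ought to be bounded. In \cite{MPT} the sign comes from evaluating the kernel at a corner. Here it comes from a square, which appears when $\log|\nabla(u/v)|$ is integrated over a level set of $v$ (Lemma \ref{lemlevel}). That computation is modelled on the treatment of $\log|\nabla G|$ by Carleson \cite{Ca} and by Jones and Wolff \cite{JW}. In the counterexample, the device of adjusting the gaps of the Cantor set so as to make a potential constant is due to \cite{DJJ}.

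Our positive results concern Cantor sets in the plane only. We do not know whether \eqref{intro1} holds for Cantor sets in higher dimensions, nor what the correct form of Conjecture 1.3 is for boundaries which contain continua.

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $M$, unless another dependence is indicated, and $A\approx B$ if $A\lesssim B\lesssim A$. Area measure is denoted by $dA$, and $\partial=\frac12(\partial_1-i\partial_2)$.

\section{Some preliminary estimates}\label{sec-prelim}

In Sections \ref{sec-prelim}--\ref{sec-rigid}, $J$ is an $M$-Cantor set and $u,v$ satisfy \eqref{setting}. Since $J$ is totally disconnected, $D\setminus J$ is connected. The function $v$ is subharmonic in $D$. We set
$$\mu=\Delta v,\qquad h=\frac uv,\qquad m(x,r)=\mu(B(x,r)),\qquad O(x,r)=\osc_{B(x,r)\setminus J}h.$$
Given $x\in J\cap D$, a radius $r$ is called \emph{small} if it is less than a suitable multiple, depending only on $M$, of $\min(\diam J,\dist(x,\partial D))$. This ensures that all the enlargements of $B(x,r)$ used below lie in $D$. The estimates in this section are standard, and we include the proofs for completeness.

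\begin{lemma}\label{lemchain}
Let $x\in J$ and $z,z'\in B(x,r)$, with $d(z),d(z')\geq\ve r$. Then $z$ and $z'$ can be joined by a path in $B(x,Mr)$ on which $d\geq\ve r/(4M^2)$.
\end{lemma}

\begin{proof}
Let $\rho=\ve r/(2M)$ and $N=\{d\leq\rho/(2M)\}$. The compact set $N$ has finitely many components, and it misses all the curves $\Gamma(y,\rho)$, $y\in J$. So each component lies in a disc $B(y,\ve r/2)$ with $y\in J$, and hence does not separate $z$ from $z'$. The curve $\Gamma(x,r)$ misses $N$ and does not separate them either. By Janiszewski's theorem, neither does the union of these disjoint compact sets.
\end{proof}

We will use the following known consequence of (a), obtained by combining \cite{Po} and \cite{An}. There is $\beta=\beta(M)\in(0,1/2]$ such that, if $x\in J$, $0<\rho\leq r\leq\diam J$, and $w\geq0$ is continuous in $B(x,r)$, harmonic off $J$ and zero on $J$, then
\begin{equation}\label{holder}
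\sup_{B(x,\rho)}w\lesssim(\rho/r)^\beta\sup_{B(x,r)}w.
\end{equation}

\begin{lemma}\label{lemv}
There is $\gamma=\gamma(M)\geq1$ such that the following holds for $x\in J\cap D$, small $r$, $0<\rho\leq r$ and $z\in B(x,r)$.
\begin{itemize}
\item[(i)] $\sup_{B(x,r)}v\approx m(x,r)$, and $v(z)\approx_\ve m(x,r)$ if $d(z)\geq\ve r$.
\item[(ii)] $v(z)\lesssim(d(z)/r)^\beta\,m(x,r)$ and $\mu(B(z,\rho))\lesssim(\rho/r)^\beta\,m(x,r)$.
\item[(iii)] $m(x,\rho)\gtrsim(\rho/r)^\gamma\,m(x,r)$.
\end{itemize}
In particular, $v\approx m(x,r)$ on $\Gamma(x,r)$.
\end{lemma}

\begin{proof}
Write $S(x,r)=\sup_{B(x,r)}v$. By the maximum principle, $S(x,r)\leq\max_{\Gamma(x,r)}v$. So Lemma \ref{lemchain} and Harnack's inequality give $S(x,r)\lesssim_\ve v(z)$ if $d(z)\geq\ve r$. Choosing $z\in\Gamma(x,r/(2M))$, we get $S(x,r)\lesssim S(x,r/2)$. Since $v(x)=0$, Jensen's formula reads
$$\int_0^{2\pi}v(x+re^{i\theta})\,d\theta=\int_0^rm(x,\rho)\,\frac{d\rho}\rho.$$
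It follows that $m(x,r)\lesssim S(x,2r)\lesssim S(x,r)$. The left hand side of the formula is at least $cS(x,r/2)$, because $v$ is non-negative and subharmonic. Hence, by \eqref{holder}, for every $\tau\in(0,1)$,
$$S(x,r)\lesssim\int_0^{\tau r}S(x,\rho)\,\frac{d\rho}\rho+m(x,r)\log\frac1\tau\lesssim\tau^\beta S(x,r)+m(x,r)\log\frac1\tau.$$
Taking $\tau$ small we obtain (i), and (iii) follows from the doubling property of $S$. For (ii), apply (i) and \eqref{holder} to discs centered at a point of $J$ nearest to $z$.
\end{proof}

\begin{lemma}\label{lemh}
Let $x\in J\cap D$ and let $r$ be small.
\begin{itemize}
\item[(i)] In $U(x,r)\setminus J$ we have $\min_{\Gamma(x,r)}h\leq h\leq\max_{\Gamma(x,r)}h$.
\item[(ii)] If $|z-x|\leq r$ and $d(z)\geq\ve r$, then $|\nabla h(z)|\lesssim_\ve O(x,2r)/r$.
\item[(iii)] If $h$ has boundary values $R$, then $\Delta u=R\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
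Let $a$ and $a'$ be the minimum and the maximum in (i). The functions $u-av$ and $a'v-u$ are non-negative on $\Gamma(x,r)$ and vanish on $J$. So they are non-negative in $U(x,r)$, which is (i). They are then subharmonic there, and thus
\begin{equation}\label{compar}
a\mu\leq\Delta u\leq a'\mu\qquad\text{in }U(x,r).
\end{equation}
Letting $r\to0$ gives (iii). For (ii), the harmonic function $w=u-h(z)v$ is bounded by $CO(x,2r)v(z)$ in $B(z,d(z)/2)$, and $\nabla h(z)=\nabla w(z)/v(z)$.
\end{proof}

If $u$ is the Green function of $\C\setminus J$ with pole at infinity, then $a>0$ in \eqref{compar}. Therefore $\mu$ and harmonic measure have the same null sets in $D$.

\section{Localization}\label{sec-loc}

For a function $R$ on $J\cap D$ and $x\in J\cap D$, we write
$$\vphi_x=u-R(x)\,v.$$
If $\Delta u=R\mu$, then $\Delta\vphi_x=(R-R(x))\mu$, and the factor $R-R(x)$ damps the charge near $x$. This section is devoted to the following consequence.

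\begin{theorem}\label{teoloc}
Let $1-\beta<\alpha\leq1$ and $\eta=\alpha+\beta-1$. Suppose that $\Delta u=R\mu$, with $R\in C^\alpha(J\cap D)$. Then there is a function $b:J\cap D\to\C$, locally of class $C^\eta$, such that
\begin{equation}\label{taylor}
\big|\vphi_x(z)-2\re\big(b(x)(z-x)\big)\big|\leq C\,|z-x|^{1+\eta},
\end{equation}
with $C$ uniform for $x$ and $z$ in compact subsets of $D$. Moreover, if $Z=\{x\in J\cap D:b(x)=0\}$, then:
\begin{itemize}
\item[(i)] every point of $J\cap D\setminus Z$ has a neighborhood in which $J$ is contained in a $C^{1,\eta}$ curve;
\item[(ii)] $\limsup_{r\to0}r^{-\alpha}O(x,r)<\infty$ for $\mu$-a.e.\ $x\in Z$.
\end{itemize}
\end{theorem}

We split the proof into three lemmas, in which the constants may also depend on $\alpha$ and on the H\"older norm of $R$. For a disc $B\Subset D$ of radius $r(B)$ and a measure $\sigma$, let
$$P_B\sigma(z)=\frac1{2\pi}\int_B\log\frac{|z-y|}{r(B)}\,d\sigma(y).$$
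By Lemma \ref{lemv}, locally in $D$ we have
\begin{equation}\label{growth}
\mu(B(z,\rho))\leq C\rho^\beta,\qquad v(z)\leq C\,d(z)^\beta.
\end{equation}
So $P_B\mu$ and $P_B(R\mu)$ are continuous, and
$$u=P_B(R\mu)+H_B^u,\qquad v=P_B\mu+H_B^v,$$
with $H^u_B$ and $H^v_B$ harmonic in $B$. For $x\in J\cap B$ we define
\begin{equation}\label{defb}
b(x)=\frac1{4\pi}\int_B\frac{R(y)-R(x)}{x-y}\,d\mu(y)+\partial H_B^u(x)-R(x)\,\partial H_B^v(x).
\end{equation}
The integral converges absolutely because $\alpha+\beta>1$.

\begin{lemma}\label{lemtaylor}
The estimate \eqref{taylor} holds. The number $b(x)$ does not depend on $B$, and $b$ is locally of class $C^\eta$.
\end{lemma}

\begin{proof}
Let $x$ and $z$ lie in a compact subset of $B$, and put $s=|z-x|$. Since $\vphi_x(x)=0$, the expression in \eqref{taylor} equals
$$\frac1{2\pi}\int_B\left(\log\frac{|z-y|}{|x-y|}-\re\frac{z-x}{x-y}\right)(R(y)-R(x))\,d\mu(y)+\mathcal O(s^2).$$
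If $|y-x|\geq2s$, the kernel is at most $Cs^2/|y-x|^2$ in modulus. By \eqref{growth}, and since $\alpha+\beta<2$, this region contributes at most $Cs^{\alpha+\beta}$. The remaining region contributes at most a constant times
$$s^\alpha\int_{B(x,2s)}\left(\Big|\log\frac{|z-y|}s\Big|+\Big|\log\frac{|x-y|}s\Big|\right)d\mu(y)+s\int_{B(x,2s)}|x-y|^{\alpha-1}d\mu(y)\leq Cs^{\alpha+\beta}.$$
This proves \eqref{taylor}. It shows that $b(x)=\partial\vphi_x(x)$, which is independent of $B$.

Now let $x,y\in J$ and $s=|x-y|$. In $B(x,2s)$ we have $|\vphi_x-\vphi_y|=|R(x)-R(y)|\,v\leq Cs^{1+\eta}$. So the affine functions $2\re(b(x)(z-x))$ and $2\re(b(y)(z-y))$ differ by at most $Cs^{1+\eta}$ in this disc. Hence $|b(x)-b(y)|\leq Cs^\eta$.
\end{proof}

\begin{lemma}
If $b(x_0)\neq0$, then near $x_0$ the set $J$ is contained in a $C^{1,\eta}$ curve.
\end{lemma}

\begin{proof}
After a rotation we may assume that $b(x_0)$ is purely imaginary. The function $a=\re b/\im b$ is then $C^\eta$ near $x_0$, and $a(x_0)=0$. Since $\vphi_x$ vanishes on $J$, \eqref{taylor} gives
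$$|\im(y-x)-a(x)\re(y-x)|\leq C\,|y-x|^{1+\eta}$$
for $x,y\in J$ near $x_0$. In a small enough closed neighborhood, this forces $|\im(y-x)|\leq|\re(y-x)|$. So there $J$ is a graph over a compact subset of $\R$. The last estimate and the H\"older continuity of $a$ are the hypotheses of Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St}, which extends this graph to a $C^{1,\eta}$ one.
\end{proof}

Almost every point of $Z$ is a density point of $Z$ with respect to $\mu$. So the next lemma finishes the proof of Theorem \ref{teoloc}.

\begin{lemma}\label{lemdens}
If $x\in Z$ is a $\mu$-density point of $Z$, then $O(x,r)\leq C_x\,r^\alpha$ for all small $r$.
\end{lemma}

\begin{proof}
Put $T(r)=\sup_{B(x,r)}|\vphi_x|$. Let $r$ be small, $B=B(x,2r)$, $m=m(x,r)$ and $H=H_B^u-R(x)H_B^v$. By Lemma \ref{lemv}, in $B$ we have $|H_B^v|\leq v+|P_B\mu|\lesssim m$ and
\begin{equation}\label{phiH}
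|\vphi_x-H|=\big|P_B\big((R-R(x))\mu\big)\big|\lesssim r^\alpha m.
\end{equation}
Therefore, in $B(x,r)$,
\begin{equation}\label{dH}
|\partial H_B^v|\lesssim\frac mr,\qquad|\partial H|\lesssim\frac{T(2r)+r^\alpha m}r.
\end{equation}
At the points $y\in Z\cap B(x,r)$ there is a better bound. Indeed, \eqref{defb}, the equation $b(y)=0$ and Lemma \ref{lemv}(ii) give
\begin{equation}\label{dHZ}
|\partial H(y)|\lesssim\int_B|\zeta-y|^{\alpha-1}d\mu(\zeta)+|R(x)-R(y)|\,|\partial H_B^v(y)|\lesssim r^{\alpha-1}m.
\end{equation}

Fix an integer $N>\gamma$, and let $0<\theta\leq1/4$. For $r$ small enough, $Z$ carries at least half of the measure of $B(x,\theta r)$. By Lemma \ref{lemv}(ii), there is $c_N>0$, independent of $\theta$, such that $N$ discs of radius $c_N\theta r$ centered in $B(x,\theta r)$ carry less than half of it. So we can pick $y_1,\dots,y_N\in Z\cap B(x,\theta r)$ at mutual distances at least $c_N\theta r$. The function $\partial H$ is holomorphic. Lagrange interpolation at these points, with Hermite's formula for the remainder, yields
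$$\sup_{B(x,\theta r)}|\partial H|\leq C_N\max_j|\partial H(y_j)|+C_N\theta^N\sup_{B(x,r)}|\partial H|.$$
By \eqref{phiH}, $|H(x)|\lesssim r^\alpha m$. Integrating from $x$ and using \eqref{phiH}--\eqref{dHZ}, we obtain
$$T(\theta r)\leq C_N\theta^{N+1}\,T(2r)+C_Nr^\alpha m.$$
Let $\tau(r)=T(r)/(r^\alpha m(x,r))$. By Lemma \ref{lemv}(iii),
$$\tau(\theta r)\leq C_N\theta^{N-\gamma}\,\tau(2r)+C_{N,\theta}.$$
Choose $\theta$ so that $C_N\theta^{N-\gamma}\leq1/2$. Iterating, we see that $\tau(r)$ stays bounded as $r\to0$.

On $\Gamma(x,r)$ we have $v\approx m(x,r)$. Thus $|h-R(x)|=|\vphi_x|/v\leq C_xr^\alpha$ on this curve. By Lemma \ref{lemh}(i), the same bound holds in $B(x,r)\setminus J$.
\end{proof}

\section{The growth of the gradient of the quotient}\label{sec-growth}

No regularity of the boundary values is assumed in this section. We will prove the following.

\begin{theorem}\label{teogrowth}
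There is $\alpha_0\in(1-\beta,1)$, depending only on $M$, such that if $u$ is not a constant multiple of $v$, then
$$\limsup_{r\to0}\frac{O(x,r)}{r^{\alpha_0}}=\infty\qquad\text{for $\mu$-a.e.\ }x\in J\cap D.$$
\end{theorem}

Assume from now on that $h$ is not constant. It is real analytic in $D\setminus J$, so $O(x,r)>0$ and $\nabla h\neq0$ almost everywhere. From $\Delta(hv)=0$ we get
\begin{equation}\label{eqh}
\Delta h=-\frac{2\,\nabla v\cdot\nabla h}v.
\end{equation}
We define
$$\psi=\log|\nabla h|,\qquad X=\frac{\Delta h\,\nabla h}{|\nabla h|^2},\qquad\EE=\frac{(\nabla v\cdot\nabla h)^2}{v\,|\nabla h|^2}.$$
By \eqref{eqh}, $X$ is locally bounded in $D\setminus J$, and
\begin{equation}\label{square}
-X\cdot\nabla v=2\,\EE\geq0.
\end{equation}
This is the source of the sign. The first lemma is a classical fact about functions of two variables; compare \cite{Al}.

\begin{lemma}\label{lemlog}
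The critical points of $h$ are isolated, $\psi\in L^1_{\rm loc}(D\setminus J)$, and $\Delta\psi\geq\dv X$ in the sense of distributions in $D\setminus J$.
\end{lemma}

\begin{proof}
Let $g=\partial h$. Then $\bar\partial g=\frac14\Delta h=ag$, where $a=\frac12(X_1+iX_2)$. In a disc compactly contained in $D\setminus J$, let $\sigma$ be the Cauchy transform of the bounded function $a$, so that $\sigma$ is continuous and $\bar\partial\sigma=a$. Then $F=e^{-\sigma}g$ is holomorphic and not identically zero, and $\psi=\log2+\re\sigma+\log|F|$. Hence
$$\Delta\psi\geq\Delta\re\sigma=4\re\partial a=\dv X.\qedhere$$
\end{proof}

Fix $x_0\in J\cap D$ and a sufficiently small $r_0$, and put
$$U=U(x_0,r_0),\qquad Q=J\cap U.$$
The set $Q$ is compact. In the rest of the section, $C_0$ denotes constants which may depend on $u$, $v$ and $U$, but not on the level $t$ introduced next or on the point $x\in Q$.

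We consider only levels $t>0$ which are close to $0$ and such that $\{v=t\}$ contains no critical point of $v$ or of $h$. The second requirement excludes countably many values. For such $t$, the set $U\cap\{v<t\}$ has finitely many components, each compactly contained in $U$ and bounded by smooth curves. For $x\in Q$, let $K_t(x)$ be the component which contains $x$, and set
$$\Psi_t(x)=\max_{\partial K_t(x)}\psi.$$

\begin{lemma}\label{lemlevel}
We have
$$\int_Q\Psi_t\,d\mu\geq2\int_{U\cap\{v>t\}}\EE\,dA-C_0.$$
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$, $\chi=1$ near $\overline U$ and $J\cap\supp\chi=Q$. For $t$ close to $0$ we have $v>t$ on $\supp\chi\setminus U$. The function $\phi=\chi\,(v-t)_+$ is non-negative and Lipschitz, with compact support in $D\setminus J$. Its Laplacian is the measure $|\nabla v|\,ds$ on $U\cap\{v=t\}$, plus a function which is supported in $\supp\nabla\chi$ and bounded uniformly in $t$.

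We apply Lemma \ref{lemlog} to mollifications of $\phi$. Since $\psi$ is locally integrable, and continuous near $\{v=t\}$, we may pass to the limit. Using \eqref{square}, we get
$$\int_{U\cap\{v=t\}}\psi\,|\nabla v|\,ds\geq-\int X\cdot\nabla\phi\,dA-C_0\geq2\int_{\{v>t\}}\chi\,\EE\,dA-C_0.$$
By the divergence theorem, $\int_{\partial K}|\nabla v|\,ds=\mu(K)$ for each component $K$ of $U\cap\{v<t\}$. So the left hand side is at most $\int_Q\Psi_t\,d\mu$.
\end{proof}

\begin{lemma}\label{lemsize}
For every $x\in Q$ there is $r=r(x,t)$ such that
$$C_0^{-1}t^{1/\beta}\leq r\leq C_0\,t^{1/\gamma}\qquad\text{and}\qquad\Psi_t(x)\leq\log\frac{O(x,2r)}r+C.$$
\end{lemma}

\begin{proof}
Let $z\in\partial K_t(x)$ be a point where $\psi(z)=\Psi_t(x)$, and let $r=|z-x|$. The connected set $\overline{K_t(x)}$ contains $x$ and $z$, so it meets $\Gamma(x,r/M)$. By Lemma \ref{lemv}, $m(x,r)\lesssim t$. By the same lemma,
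$$t=v(z)\lesssim(d(z)/r)^\beta\,m(x,r).$$
As $d(z)\leq r$, it follows that $m(x,r)\approx t$ and $d(z)\approx r$. Lemma \ref{lemh}(ii) now gives the bound for $\Psi_t(x)$. The bounds for $r$ follow from
\begin{equation}\label{mpower}
C_0^{-1}r^\gamma\leq m(x,r)\leq C_0\,r^\beta,\qquad x\in Q,\quad 0<r\leq2Mr_0,
\end{equation}
which is a consequence of Lemma \ref{lemv}(ii) and (iii).
\end{proof}

Next we show that each scale at which the oscillation of $h$ is doubling makes a definite contribution to the integral of $\EE$. Let
$$W(x,r)=\{z\in B(x,2Mr):d(z)>r/(2M)\}.$$

\begin{lemma}\label{lemgain}
For every $\Lambda>0$ there is $c=c(M,\Lambda)>0$ with the following property. If $x\in J\cap D$, $r$ is small and $O(x,2Mr)\leq e^\Lambda O(x,r)$, then
$$\int_{W(x,r)}\EE\,dA\geq c\,m(x,r).$$
\end{lemma}

\begin{proof}
The statement is invariant under similarities of the plane and under multiplication of $u$ and $v$ by a common positive constant. Also, $\EE$ does not change if $h$ is replaced by $ah+a'$ with $a\neq0$. So, if the lemma fails, there are $M$-Cantor sets $J_j$ and functions $u_j,v_j$, with $x=0$ and $r=1$, such that
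$$m_j(0,1)=1,\qquad O_j(0,1)=1,\qquad|h_j|\leq e^\Lambda\ \text{ in }W_j,\qquad\int_{W_j}\EE_j\,dA\to0.$$
Here $W_j$ is the set $W(0,1)$ associated with $J_j$. By Lemma \ref{lemv}, $v_j\approx1$ in $W_j$.

Passing to a subsequence, the curves $\Gamma_j=\Gamma_j(0,1)$ converge in the Hausdorff metric to a continuum $\Gamma$. The open $1/(4M)$-neighborhood $V$ of $\Gamma$ is connected, and $\Gamma_j\subset V\subset W_j$ for large $j$. We may assume that $u_j\to u$ and $v_j\to v$ locally uniformly in $V$, with $v>0$. By Lemma \ref{lemh}(i), the oscillation of $h_j$ on $\Gamma_j$ is at least $1$. So $h=u/v$ is not constant in $V$.

Fix one curve $\Gamma_{j_0}\subset V$. For large $j$ it misses $J_j$, and it surrounds $B(0,1)$. Hence the flux of $\nabla v_j$ across it is at least $m_j(0,1)=1$. Therefore the flux $\Phi$ of $\nabla v$ across $\Gamma_{j_0}$ is at least $1$.

By Fatou's lemma, $\nabla v\cdot\nabla h=0$ in $V$. Then $h$ is harmonic, by \eqref{eqh}, and the meromorphic function $\partial h/\partial v$ takes only purely imaginary values. So $\partial h=ia\,\partial v$ for a real constant $a\neq0$. But then
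$$0=\oint_{\Gamma_{j_0}}dh=2\re\Big(ia\oint_{\Gamma_{j_0}}\partial v\,dz\Big)=-a\,\Phi,$$
which is a contradiction.
\end{proof}

In the following lemma we use Lemma \ref{lemlevel} twice. The first application shows that many scales are doubling, and the second adds up their contributions.

\begin{lemma}\label{lemlinear}
There is $\kappa>0$, depending only on $M$, such that
$$\int_Q\Psi_t\,d\mu\geq\kappa\,\mu(Q)\log\frac1t-C_0.$$
\end{lemma}

\begin{proof}
Discarding the integral of $\EE$ in Lemma \ref{lemlevel} and using Lemma \ref{lemsize}, we get
$$\int_Q\log O(x,C_0t^{1/\gamma})\,d\mu(x)\geq-\frac{\mu(Q)}\beta\log\frac1t-C_0.$$
Since $O(x,\cdot)$ is non-decreasing, it follows that for all $\rho$ close to $0$,
\begin{equation}\label{apriori}
\int_Q\log O(x,\rho)\,d\mu(x)\geq-\frac\gamma\beta\,\mu(Q)\log\frac1\rho-C_0.
\end{equation}

Fix $\rho_0>0$ such that \eqref{apriori} holds for $\rho\leq\rho_0$ and $B(x,\rho_0)\subset U$ for all $x\in Q$. Put $\rho_k=(2M)^{-k}\rho_0$ and
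$$F_k(x)=\log\frac{O(x,\rho_{k-1})}{O(x,\rho_k)}\geq0,\qquad\Lambda=\frac{2\gamma}\beta\log(2M),\qquad G_k=\{x\in Q:F_k(x)\leq\Lambda\}.$$
The function $h$ is bounded in $U\setminus J$. So, by telescoping and \eqref{apriori},
$$\sum_{k=1}^n\int_QF_k\,d\mu\leq\frac\Lambda2\,n\,\mu(Q)+C_0$$
for all $n$. By Chebyshev's inequality,
\begin{equation}\label{many}
\sum_{k=1}^n\mu(G_k)\geq\frac n2\,\mu(Q)-C_0.
\end{equation}

For each $k\geq1$, choose a maximal family of points $x_{k,i}\in G_k$ at mutual distances at least $\rho_k$. The discs $B(x_{k,i},\rho_k)$ cover $G_k$. So Lemma \ref{lemgain} gives
$$\mu(G_k)\leq\sum_im(x_{k,i},\rho_k)\lesssim\sum_i\int_{W(x_{k,i},\rho_k)}\EE\,dA.$$
The sets $W(x_{k,i},\rho_k)$ lie in $U$. They have bounded overlap as $k$ and $i$ vary, because $d\approx\rho_k$ on them. By Lemma \ref{lemv}(i) and \eqref{mpower}, $v\geq C_0^{-1}\rho_k^\gamma$ on them. Thus they are contained in $\{v>t\}$ for $k\leq n$, where
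$$n=\left\lfloor\frac{\log(1/t)-C_0}{\gamma\log(2M)}\right\rfloor.$$
Therefore $\sum_{k=1}^n\mu(G_k)\lesssim\int_{U\cap\{v>t\}}\EE\,dA$. The lemma follows from \eqref{many} and Lemma \ref{lemlevel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teogrowth}]
Choose $\alpha_0\in(1-\beta,1)$ with $1-\alpha_0\leq\kappa\beta/3$. Let $E$ be the set of points where the upper limit in the theorem is finite, and suppose that $\mu(E)>0$. Let $x_0$ be a $\mu$-density point of $E$. Since $J\cap B(x_0,r_0)\subset Q\subset B(x_0,Mr_0)$ and $\mu$ is doubling, we can take $r_0$ so small that
$$\mu(Q\setminus E)\leq\frac{\kappa\beta}3\,\mu(Q).$$
By Lemma \ref{lemsize} and the boundedness of $h$, we have $\Psi_t\leq\beta^{-1}\log(1/t)+C_0$ on $Q$. For $x\in Q\cap E$, the same lemma gives
$$\limsup_{t\to0}\frac{\Psi_t(x)}{\log(1/t)}\leq\frac{1-\alpha_0}\beta\leq\frac\kappa3.$$
The functions $\Psi_t/\log(1/t)$ are uniformly bounded above. So Lemma \ref{lemlinear} and Fatou's lemma, along a sequence of levels $t\to0$, imply that
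$$\kappa\,\mu(Q)\leq\frac\kappa3\,\mu(Q\cap E)+\frac1\beta\,\mu(Q\setminus E)\leq\frac{2\kappa}3\,\mu(Q).$$
This is impossible, since $\mu(Q)>0$.
\end{proof}

\section{Quotients with regular boundary values}\label{sec-rigid}

\begin{theorem}\label{teorigid}
Let $J$ be an $M$-Cantor set and let $u,v$ satisfy \eqref{setting}. Suppose that $u/v$ has boundary values $R\in C^\alpha(J\cap D)$, where $\alpha_0(M)\leq\alpha\leq1$. Then one of the following holds.
\begin{itemize}
\item[(i)] $u=\lambda v$ for some constant $\lambda$.
\item[(ii)] There is a relatively closed, nowhere dense subset $Z$ of $J\cap D$, of zero harmonic measure, such that every point of $J\cap D\setminus Z$ has a neighborhood in which $J$ is contained in a $C^{1,\eta}$ curve. Here $\eta=\alpha+\beta-1>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lemh}(iii), Theorem \ref{teoloc} applies. Let $Z$ be the zero set of $b$. At $\mu$-a.e.\ point of $Z$ we have $\limsup_{r\to0}r^{-\alpha_0}O(x,r)<\infty$. If (i) fails, Theorem \ref{teogrowth} then gives $\mu(Z)=0$. So $Z$ has zero harmonic measure. It is nowhere dense in $J\cap D$ because $\mu$ charges every portion. The rest of (ii) is Theorem \ref{teoloc}(i).
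\end{proof}

\begin{corollary}\label{cor}
Let $J$ be an $M$-Cantor set with no portion contained in a $C^1$ curve, and let $u,v$ satisfy \eqref{setting}. If $u/v$ has Lipschitz boundary values, in particular if they are given by a real analytic function, then $u=\lambda v$.
\end{corollary}

\begin{example}
The corollary applies to the four-corner Cantor set with any contraction ratio in $(0,1/2)$, since every portion contains the vertices of arbitrarily small squares. On these sets, the Radon--Nikodym derivative of two harmonic measures with different poles is not $C^{\alpha_0}$ on any portion.
\end{example}

At the other extreme are the subsets of analytic curves. The next statement is essentially Theorem 3.1 of \cite{Vo}, and the use of Rolle's theorem is Volberg's. We give the proof because we need it in this form.

\begin{proposition}\label{propan}
Suppose that $u/v$ has boundary values $R$, where $R$ is real analytic in $D$. If a portion of $J\cap D$ lies on a real analytic arc, then $R$ is locally constant on that portion.
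\end{proposition}

\begin{proof}
We work near a point of the portion. The estimates \eqref{taylor} and \eqref{growth}, with $\alpha=1$, and the identity $\Delta u=R\,\Delta v$ keep their form under a conformal change of variable. So we may assume that $J\subset\R$. From now on, $R$ denotes the holomorphic extension of $R|_\R$.

Each $x\in J$ is an accumulation point of $J$, so \eqref{taylor} gives $\re b(x)=0$. The linear term in \eqref{taylor} is therefore odd in $\im z$. Replace $u$ and $v$ by their even parts with respect to $\im z$. This does not change their Laplacians, and now
$$|u(z)-R(x)v(z)|\leq C\,|z-x|^{1+\eta}.$$
The function $H=\partial u-R\,\partial v$ is holomorphic across $J$, because $4\bar\partial H=\Delta u-R\,\Delta v=0$. For $x\in J$ and small $s>0$, interior gradient estimates give
$$|H(x+is)|\leq|\partial(u-R(x)v)(x+is)|+Cs\,|\partial v(x+is)|\leq C(s^\eta+s^\beta).$$
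So $H$ vanishes on $J$, and hence identically.

On $\R\setminus J$ this says that $u'=Rv'$, that is, $(u-Rv)'=-R'v$. The function $u-Rv$ vanishes at both ends of each gap of $J$, and $v>0$ inside. By Rolle's theorem, $R'$ has a zero in each gap. The gaps accumulate at every point of $J$, so $R'\equiv0$.
\end{proof}

\section{The existence of Cantor sets with a real analytic quotient}\label{sec-ex}

Corollary \ref{cor} and Proposition \ref{propan} leave room only for sets which lie on smooth curves that are not analytic. We now construct such a set. Let $G(\cdot,p)$ denote the Green function of $\widehat\C\setminus J$ with pole at $p$. Recall that $J$ is Ahlfors $\delta$-regular if it supports a measure $\omega$ with $\omega(B(x,r))\approx r^\delta$ for $x\in J$ and $0<r\leq\diam J$.

\begin{theorem}\label{teoex}
For every sufficiently small $\delta>0$ there are an Ahlfors $\delta$-regular set $J$, which is an $M$-Cantor set for some $M$, a point $p\in\C\setminus J$, and constants $c,\ve>0$ such that:
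\begin{itemize}
\item[(i)] $G(z,\infty)\approx d(z)^\delta$ for $z$ near $J$;
\item[(ii)] $G(\cdot,p)/G(\cdot,\infty)$ has boundary values $R(x)=c\,|e^{\ve x}|$ on $J$;
\item[(iii)] $R$ is injective on $J$, and no portion of $J$ lies on a real analytic arc.
\end{itemize}
\end{theorem}

The set will be a graph over a linear Cantor set. As in \cite{DJJ}, the horizontal gaps are chosen so that the natural measure $\omega$ is the equilibrium measure. The heights are chosen so that $R\omega$ is the harmonic measure with pole at $p$. This is possible because, by localization, the potential of $R\omega$ is Lipschitz on $J$ once that of $\omega$ is constant there. Both choices are made at the same time by a fixed point argument.

Let $q=2^{-1/\delta}$, so that $q$ is small. Until the end of the proof of Lemma \ref{lemfix}, implicit constants are absolute. Let $\Sigma=\{-1,1\}^{\N}$, with the uniform product probability $\nu$. For $\sigma=(\sigma_1,\sigma_2,\dots)\in\Sigma$, let $\sigma|k$ be its initial word of length $k\geq0$. Let $k(\sigma,\tau)$ be the length of the longest initial word common to $\sigma$ and $\tau$. Notice that $\nu\{\tau:k(\sigma,\tau)=k\}=2^{-k-1}$.

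Let $\KK$ be the set of pairs $(\lambda,\xi)$, where $\lambda=(\lambda_w)$ is a family of numbers in $[-1,1]$ indexed by the finite words, and $\xi:\Sigma\to[-1,1]$ satisfies
$$|\xi(\sigma)-\xi(\tau)|\leq q^{k(\sigma,\tau)+1}.$$
With the product topology for $\lambda$ and the uniform topology for $\xi$, the set $\KK$ is compact and convex. To each pair we associate the map $f:\Sigma\to\C$ given by
$$f(\sigma)=s(\sigma)+i\,\xi(\sigma),\qquad s(\sigma)=\sum_{k\geq0}e^{\lambda_{\sigma|k}}\,\sigma_{k+1}\,q^k.$$
Then $|s|\leq3$. If $k=k(\sigma,\tau)$, we have
\begin{equation}\label{bilip}
f(\sigma)-f(\tau)=\pm2e^{\lambda_{\sigma|k}}q^k+\mathcal O(q^{k+1}).
\end{equation}
Fix $P=q^{-2}$ and $p=iP$. For $0<\ve<1$ we put
$$R(z)=c\,e^{\ve\re z},\qquad c=\Big(\int e^{\ve s}\,d\nu\Big)^{-1}.$$

\begin{lemma}\label{lemfix}
If $q$ is small enough, and $\ve$ is small enough depending on $q$, there is $(\lambda,\xi)\in\KK$ such that the two functions
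$$V(\sigma)=\int\log|f(\sigma)-f(\tau)|\,d\nu(\tau)$$
and
$$\int R(f(\tau))\log|f(\sigma)-f(\tau)|\,d\nu(\tau)-\log|f(\sigma)-p|$$
are constant on $\Sigma$.
\end{lemma}

\begin{proof}
We define a map $(\lambda,\xi)\mapsto(\lambda',\xi')$ from $\KK$ to itself whose fixed points have these properties.

\smallskip\noindent\emph{The gaps.} By \eqref{bilip}, with $k=k(\sigma,\tau)$,
$$\log|f(\sigma)-f(\tau)|=\log(2q^k)+\lambda_{\sigma|k}+E(\sigma,\tau),\qquad|E(\sigma,\tau)|\lesssim q.$$
Thus, for a constant $c_q$,
\begin{equation}\label{eqV}
V(\sigma)=c_q+\sum_{k\geq0}2^{-k-1}\lambda_{\sigma|k}+g(\sigma),\qquad g(\sigma)=\int E(\sigma,\tau)\,d\nu(\tau).
\end{equation}
Suppose that $\sigma|n=\tilde\sigma|n$. If $k=k(\sigma,\tau)<n$, then by \eqref{bilip},
$$|E(\sigma,\tau)-E(\tilde\sigma,\tau)|=\left|\log\frac{|f(\sigma)-f(\tau)|}{|f(\tilde\sigma)-f(\tau)|}\right|\lesssim q^{n-k}.$$
The remaining points $\tau$ form a set of measure $2^{-n}$. Hence
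\begin{equation}\label{oscg}
|g(\sigma)-g(\tilde\sigma)|\lesssim\sum_{k<n}2^{-k}q^{n-k}+2^{-n}q\lesssim2^{-n}q.
\end{equation}
Let $g_w$ be the mean of $g$ over the sequences which begin with the word $w$. Define $\lambda'_\varnothing=0$ and
$$\lambda'_{\sigma|k}=-2^{k+1}\big(g_{\sigma|k}-g_{\sigma|(k-1)}\big),\qquad k\geq1.$$
By \eqref{oscg}, $|\lambda'_w|\lesssim q$, so $|\lambda_w'|\leq1$ for small $q$. By telescoping,
\begin{equation}\label{telesc}
\sum_{k\geq0}2^{-k-1}\lambda'_{\sigma|k}=g_\varnothing-g(\sigma).
\end{equation}

\smallskip\noindent\emph{The heights.} Consider the localized potential
$$Y(\sigma)=\int\big(R(f(\tau))-R(f(\sigma))\big)\log|f(\sigma)-f(\tau)|\,d\nu(\tau)+R(f(\sigma))\int V\,d\nu.$$
On the strip $|\re z|\leq3$, $R$ is Lipschitz with constant $\lesssim\ve$. If $z,\tilde z,\zeta$ lie in this strip and $0<|z-\zeta|\leq|\tilde z-\zeta|$, then
\begin{align*}
\big|(R(\zeta)-R(z))&\log|z-\zeta|-(R(\zeta)-R(\tilde z))\log|\tilde z-\zeta|\big|\\
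&\leq|R(\zeta)-R(z)|\log\frac{|\tilde z-\zeta|}{|z-\zeta|}+|R(z)-R(\tilde z)|\,\big|\log|\tilde z-\zeta|\big|\\
&\lesssim\ve\,|z-\tilde z|\,\big(1+\big|\log|\tilde z-\zeta|\big|\big).
\end{align*}
In the opposite case we exchange $z$ and $\tilde z$. By \eqref{bilip},
\begin{equation}\label{dom}
\big|\log|f(\sigma)-f(\tau)|\big|\leq C_q\,(1+k(\sigma,\tau)),
\end{equation}
and the right hand side has a finite integral in $\tau$ which does not depend on $\sigma$. Therefore $\widetilde Y=Y-\int Y\,d\nu$ satisfies
$$|\widetilde Y(\sigma)-\widetilde Y(\tau)|\leq C_q\,\ve\,q^{k(\sigma,\tau)},\qquad|\widetilde Y|\leq C_q\,\ve.$$
Define
$$\xi'(\sigma)=P-\big(P^2e^{2\widetilde Y(\sigma)}-s(\sigma)^2\big)^{1/2}.$$
The function $(s,y)\mapsto P-(P^2e^{2y}-s^2)^{1/2}$ vanishes at the origin. For $|s|\leq3$ and $|y|\leq1$, its derivatives in $s$ and $y$ are bounded by $C/P$ and $CP$, respectively. So, if $C_q\ve\leq q^4$, then
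$$|\xi'|\lesssim q^2,\qquad|\xi'(\sigma)-\xi'(\tau)|\lesssim q^2\,q^{k(\sigma,\tau)}.$$
Thus $(\lambda',\xi')\in\KK$ when $q$ is small.

\smallskip\noindent\emph{The fixed point.} The map $f$ depends continuously on $(\lambda,\xi)$ in the uniform norm. By \eqref{dom} and dominated convergence, each $\lambda'_w$ and each value $\xi'(\sigma)$ depend continuously on $(\lambda,\xi)$. The functions $\xi'$ are equicontinuous, so our map is continuous on $\KK$. By the Schauder--Tychonoff theorem it has a fixed point.

At a fixed point, $V$ is constant by \eqref{eqV} and \eqref{telesc}. Consequently,
$$Y(\sigma)=\int R(f(\tau))\log|f(\sigma)-f(\tau)|\,d\nu(\tau).$$
Finally, $\xi=\xi'$ gives $|f(\sigma)-p|=Pe^{\widetilde Y(\sigma)}$. So $Y(\sigma)-\log|f(\sigma)-p|$ is constant too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoex}]
Take $f$ as in Lemma \ref{lemfix}, and let $J=f(\Sigma)$ and $\omega=f_*\nu$. Constants may now depend on $q$. By \eqref{bilip},
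$$\tfrac12\,q^{k(\sigma,\tau)}\leq|f(\sigma)-f(\tau)|\leq6\,q^{k(\sigma,\tau)}.$$
Since $q^\delta=1/2$, we get $\omega(B(x,r))\approx r^\delta$ for $x\in J$ and $r\leq\diam J$. Condition (a) holds too. For $x\in J$ and $k\in\Z$, the circle $\partial B(x,q^{k-1/2})$ is at distance at least $\frac12q^{k-1/2}$ from $J$, and this gives (b). So $J$ is an $M$-Cantor set with $M=C/q$.

By Lemma \ref{lemfix}, there are constants $c_1,c_2$ such that the functions
\begin{align*}
v(z)&=\int\log|z-\zeta|\,d\omega(\zeta)+c_1,\\
u(z)&=\int R(\zeta)\log|z-\zeta|\,d\omega(\zeta)-\log|z-p|+c_2
\end{align*}
vanish on $J$. Both potentials are continuous, by the growth of $\omega$. Also, $\omega$ and $R\omega$ are probability measures, so $v(z)-\log|z|$ and $u(z)$ are bounded near infinity. Hence $v=G(\cdot,\infty)$ and $u=G(\cdot,p)$.

In the disc $D=B(0,10)$, which contains $J$ but not $p$, the functions $u,v$ satisfy \eqref{setting}, with $\mu=2\pi\omega$ and $\Delta u=R\mu$. Let $z$ be close to $J$, and let $x\in J$ be a nearest point. By Lemma \ref{lemv}(i), $v(z)\approx m(x,2d(z))\approx d(z)^\delta$, which is (i). By \eqref{taylor}, $|u(z)-R(x)v(z)|\lesssim d(z)$. Therefore
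$$\left|\frac{u(z)}{v(z)}-R(x)\right|\lesssim d(z)^{1-\delta},$$
and (ii) follows. By \eqref{bilip}, $s=\re f$ is injective. So $R$ is injective on $J$, and Proposition \ref{propan} gives the rest of (iii).
\end{proof}

\begin{rem}
The example satisfies the hypotheses of Conjectures 1.3, 1.4, 1.5 and 1.7 of \cite{Vo}. The complement of an Ahlfors regular set of dimension $\delta\in(0,1)$ is a one-sided NTA domain with the capacity density condition (see \cite[Sections 1 and 3]{DJJ}). The set $\{d<q^k\}$ is a union of $2^k=q^{-\delta k}$ pieces of size comparable to $q^k$, so $J$ is a regular Cantor set in Volberg's sense. The functions $u$ and $v$ are positive in $D\setminus J$, and $R=|F|$ with $F(z)=ce^{\ve z}$. The conclusions fail by (iii), since every portion of $J$ has dimension $\delta>0$.
\end{rem}

\begin{rem}
In the example, \eqref{defb} becomes
$$2b(x)=\int\frac{R(y)-R(x)}{x-y}\,d\omega(y)-\frac1{x-p}.$$
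The first term is at most $C\ve$ in modulus and the second is comparable to $q^2$, so $b$ does not vanish when $\ve$ is small. Thus alternative (ii) of Theorem \ref{teorigid} holds with $Z=\varnothing$. In particular, the $C^{1,\eta}$ curves in that theorem cannot be replaced by analytic ones, even when $R$ is analytic.
\end{rem}

\end{document}
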